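\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\setcitestyle{authoryear,round}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{example}{Example}[section]
\newcommand{\cid}{\stackrel{d}{\longrightarrow}}
\newcommand{\toi}{\to\infty}
\newcommand{\1}{\mathbb{I}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\vep}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}

\begin{document}

\title{All limit laws of the total claim amount for marked Hawkes processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the asymptotic distribution of the total claim amount for subcritical marked Hawkes processes, with no assumption on the tails of the claims or on the delays between them. We give a necessary and sufficient condition for convergence under an arbitrary affine normalization, in terms of a single claim and its fertility function, and we identify all possible limits. Up to a shift, these are the positive stable laws of index below one, and the infinitely divisible laws without negative jumps which have a L\'evy density $\pi$ with $x^2\pi(x)$ nonincreasing. For general Poisson cluster models we find the exact condition for a functional Gaussian or stable limit theorem, for every index $\alpha\in(0,2]$.
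\end{abstract}

\maketitle

\section{Introduction}

In a Poisson cluster model of an insurance portfolio, each incident sets off a finite group of claims, which may be spread over a long period. If the claims arrive at times $\tau_k$ with marks $A^k$, and $f\ge0$ assigns a size to each mark, the total claim amount is
\[
S(t)=\sum_{\tau_k\le t}f(A^k).
\]
The most studied example is the marked Hawkes process. There a claim with mark $a$ raises the arrival rate $u$ time units later by $h(u,a)$. We write $X=f(A)$ for a generic claim, $\kappa_A=\int_0^\infty h(s,A)ds$ for its mean number of direct offspring, and $\bar H_A(t)=\int_t^\infty h(s,A)ds$.

\citet{bwz} proved Gaussian and $\alpha$--stable limit theorems for $S(t)$ when the claims still outstanding at time $t$ are negligible. For Hawkes processes with $\EE\kappa_A<1$ they treated three cases: finite variance, regular variation of index $\alpha\in(1,2)$, and regular variation of index $\alpha\in(0,1)$. In these cases they assumed respectively that, for some $\delta>0$,
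\begin{equation}\label{eq:old}
t^{1/2}\,\EE\bar H_A(t)\to0,\qquad t^{1+\delta-1/\alpha}\,\EE\bar H_A(t)\to0,\qquad t^{\delta}\,\EE\bar H_A(t)\to0 .
\end{equation}
Other Gaussian limit theorems are due to \citet{bacry}, \citet{kz} and \citet{hx21}. For unmarked processes, \citet{hx24} found the exact condition under which the central limit theorem holds with linear centering. Tails of cluster sums were studied by \citet{af} and \citet{bcw}, large deviations of the paths by \citet{bw}, and the critical case $\EE\kappa_A=1$ by \citet{tal25,tal26}. The process $S$ is also a Poisson shot noise, for which see \citet{lane}, \citet{km}, \citet{kms} and \citet{tl}. In particular, Lane gave necessary and sufficient conditions for convergence of a shot noise. They involve the law of the response, which for a Hawkes cluster is known only through a nonlinear integral equation.

The aim of this article is to solve the limit problem for $S(t)$ in the Hawkes model assuming only $\EE\kappa_A<1$. Theorem~\ref{thm:crit} characterizes convergence of $(S(t)-b_t)/a_t$, for arbitrary $a_t\toi$ and suitable $b_t$, directly in terms of $f$, $h$ and the mark distribution. Theorem~\ref{thm:stable} replaces \eqref{eq:old} by necessary and sufficient conditions, includes $\alpha=1$ and the Gaussian case with infinite variance, and gives convergence of the whole process. With the right centering, no restriction on the delays is needed if $\alpha<1$, if the variance is finite, or if $h(u,a)=\kappa_a\phi(u)$. In general some restriction is needed, because the limit can fail to be stable. Theorem~\ref{thm:class} lists all the laws which can appear. These results concern the process which starts empty at time $0$. For its stationary version we obtain less: a necessary and sufficient condition for convergence with linear centering, and sufficient conditions for functional convergence when $\alpha\ne1$.

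Section~\ref{sec:model} sets up the model and a transform which is insensitive to centering. Sections~\ref{sec:stable} and~\ref{sec:other} deal with general clusters, first with Gaussian and stable limits and then with all other limits. Section~\ref{sec:hawkes} contains the results on marked Hawkes processes.

\section{The marked Poisson cluster model}\label{sec:model}

Let $(\Gamma_i)$ be the points of a Poisson process of rate $\nu>0$ on $[0,\infty)$, and let $\mathbb S$ be a Polish space of marks. Independently of $(\Gamma_i)$, let $C_i=\sum_j\delta_{T_{ij},A_{ij}}$ be i.i.d., a.s.\ finite point processes on $[0,\infty)\times\mathbb S$. Claims arrive at the times $\Gamma_i+T_{ij}$ and have sizes $f(A_{ij})$, where $f:\mathbb S\to[0,\infty)$ is measurable. For $u\in\RR$ put
\[
D_i(u)=\sum_jf(A_{ij})\1_{T_{ij}\le u},\qquad D_i=D_i(\infty),\qquad \bar D_i(u)=D_i-D_i(u).
\]
We drop the index for a generic cluster, assume $\PP(D>0)>0$, and write $\mu_D=\EE D$. Then
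\begin{equation}\label{eq:S}
S(t)=\sum_{\Gamma_i\le t}D_i(t-\Gamma_i)=\sum_{\Gamma_i\le t}D_i-\vep_t,\qquad \vep_t=\sum_{\Gamma_i\le t}\bar D_i(t-\Gamma_i).
\end{equation}
The stationary version is obtained by extending $(\Gamma_i)$ to $\RR$. Its total claim amount in $(0,t]$ is
\[
S^*(t)=\sum_i\big(D_i(t-\Gamma_i)-D_i(-\Gamma_i)\big),\qquad \EE S^*(t)=t\nu\mu_D .
\]

\subsection{Marked Hawkes process}\label{ss:hawkes}

Let $Q$ be a probability on $\mathbb S$, and let $h\ge0$ be measurable on $[0,\infty)\times\mathbb S$. Following \citet{ho}, a cluster starts with one claim at time $0$, with mark $A\sim Q$. Each claim, at time $r$ and with mark $a$ say, independently produces a Poisson process of direct offspring with mean measure $h(s-r,a)\,ds\,Q(da')$, $s>r$. We write $X=f(A)$ and
\[
H_a(u)=\int_0^uh(s,a)ds,\qquad \kappa_a=H_a(\infty),\qquad \bar H_a(u)=\kappa_a-H_a(u),
\]
and we always assume that $\kappa=\EE\kappa_A<1$. Then $\mu_D=\EE X/(1-\kappa)$, and the long run arrival rate is $\bar\nu=\nu/(1-\kappa)$. The dependence between $X$ and $h(\cdot,A)$ is arbitrary. We say that $h$ has \emph{product form} if $h(u,a)=\kappa_a\phi(u)$ for a probability density $\phi$.

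\subsection{A transform which ignores centering}

Let
\[
\chi(x)=1-e^{-x}-xe^{-x}=\int_0^xze^{-z}dz,\qquad x\ge0.
\]
This function is strictly increasing, is comparable to $1\wedge x^2$, and satisfies $\chi(x)\le x$. Moreover, $\chi(x)/x^2$ is decreasing. Hence, for $c,x,y\ge0$,
\begin{gather}
(1\wedge c^2)\chi(x)\le\chi(cx)\le(1\vee c^2)\chi(x),\label{eq:scale}\\
\sqrt{\chi(x+y)}\le\sqrt{\chi(x)}+\sqrt{\chi(y)}.\label{eq:tri}
\end{gather}
By \eqref{eq:tri} and Minkowski's inequality, $V\mapsto(\int\chi(V))^{1/2}$ obeys the triangle inequality on any measure space. From $\chi(x+y)-\chi(x)\ge e^{-x}\chi(y)$ we get, for random variables $0\le V'\le V$ and $K>0$,
\begin{equation}\label{eq:diff}
\EE\chi(V-V')\le e^K\,\EE[\chi(V)-\chi(V')]+\PP(V>K).
\end{equation}
Since $(1-e^{-x})/x$ has derivative $-\chi(x)/x^2$, we also have
\begin{equation}\label{eq:int}
\EE[1-e^{-xV}]=x\int_x^\infty\EE\chi(\theta V)\,\theta^{-2}d\theta,\qquad x>0.
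\end{equation}

Denote by $\cI$ the class of infinitely divisible laws whose L\'evy measure $\Pi$ is carried by $(0,\infty)$. If $Z$ has such a law, with Gaussian variance $\sigma^2$, then $\Psi_Z(\theta)=\log\EE e^{-\theta Z}$ is finite for $\theta\ge0$. We set
\[
\Phi_Z(\theta)=\theta\Psi_Z'(\theta)-\Psi_Z(\theta)=\frac{\sigma^2\theta^2}{2}+\int_0^\infty\chi(\theta x)\,\Pi(dx).
\]
This function is continuous, vanishes at $0$, and is strictly increasing unless $Z$ is constant. It determines the law of $Z$ up to a shift, because
\begin{equation}\label{eq:inv}
\Psi_Z(\theta)-\theta\Psi_Z(1)=\theta\int_1^\theta\Phi_Z(s)s^{-2}ds .
\end{equation}
The following form of the continuity theorem will be convenient.

\begin{lemma}\label{lem:cont}
Let $Z_n$ have laws in $\cI$, with L\'evy measures $\Pi_n$.
\begin{itemize}
\item[(i)] If $Z_n\cid Z$, then the law of $Z$ is in $\cI$, and $\Psi_{Z_n}\to\Psi_Z$, $\Phi_{Z_n}\to\Phi_Z$ pointwise. Also $\Pi_n(x,\infty)\to\Pi(x,\infty)$ at continuity points $x>0$.
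\item[(ii)] If $\Psi_{Z_n}$ converges on $(0,\infty)$ to a finite $\Psi$ with $\Psi(0+)=0$, then $Z_n\cid Z$ with $\Psi_Z=\Psi$.
\item[(iii)] If $\Phi_{Z_n}$ converges on $(0,\infty)$ to a finite $\Phi$ with $\Phi(0+)=0$, then $Z_n+\Psi_{Z_n}(1)\cid Z$ with $\Phi_Z=\Phi$.
\end{itemize}
\end{lemma}

\begin{proof}
Weak convergence of infinitely divisible laws is equivalent to convergence of their triplets \citep[Theorem 8.7]{sato}, and this gives (i). In (ii), the variables $e^{-Z_n}$ have bounded moments of every positive order. So they are tight, and any weak limit $V$ satisfies $\EE V^\theta=e^{\Psi(\theta)}$ for $\theta>0$. Letting $\theta\to0$ shows that $V>0$ a.s., and these moments determine the law of $\log V$. In (iii), by \eqref{eq:inv} and bounded convergence, the shifted variables satisfy (ii) with $\Psi(\theta)=\theta\int_1^\theta\Phi(s)s^{-2}ds$.
\end{proof}

By \eqref{eq:S}, $S(t)$ has a compound Poisson law. Its L\'evy measure $\Pi_t$ and its transform $\Phi_t=\Phi_{S(t)}$ are given by
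\begin{equation}\label{eq:Phit}
\Pi_t(x,\infty)=\nu\int_0^t\PP(D(u)>x)du,\qquad \Phi_t(\theta)=\nu\int_0^t\EE\chi(\theta D(u))du .
\end{equation}
Both are convex functions of $t$, because $D(u)$ is nondecreasing. We say that $S$ is \emph{attracted} to a nonconstant $Z$ with norming $(a_t)$ if $(S(t)-b_t)/a_t\cid Z$ as $t\toi$, for some $(b_t)$. By Lemma~\ref{lem:cont}, this means that the law of $Z$ is in $\cI$ and
\begin{equation}\label{eq:attr}
\Phi_t(\theta/a_t)\to\Phi_Z(\theta),\qquad\theta>0 .
\end{equation}
In that case $a_t\toi$, since $\Phi_t(\theta)\toi$ for each fixed $\theta>0$.

Let $V\ge0$ with $\PP(V>0)>0$. For $0<\alpha<2$ we write $V\in\cD_\alpha$ if $\PP(V>x)$ is regularly varying with index $-\alpha$. We write $V\in\cD_2$ if $\EE[V^2;V\le x]$ is slowly varying. These are the classical domains of attraction. Put $c_\alpha=\Gamma(2-\alpha)$ for $\alpha<2$, and $c_2=1/2$.

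\begin{lemma}\label{lem:taub}
$V\in\cD_\alpha$ if and only if $\EE\chi(\theta V)$ is regularly varying with index $\alpha$ as $\theta\to0$. In that case, as $x\toi$, $\EE\chi(V/x)\sim c_\alpha\PP(V>x)$ if $\alpha<2$, and $\EE\chi(V/x)\sim c_2x^{-2}\EE[V^2;V\le x]$ if $\alpha=2$.
\end{lemma}

\begin{proof}
We have $\EE\chi(\theta V)=\theta^2\int_0^\infty e^{-\theta x}x\PP(V>x)dx$. By Karamata's Tauberian theorem, this is regularly varying with index $\alpha$ if and only if
\[
\int_0^xy\PP(V>y)dy=\tfrac12\EE(V\wedge x)^2=\tfrac12\int_0^{x^2}\PP(V^2>z)dz
\]
is regularly varying with index $2-\alpha$, and then $\EE\chi(V/x)\sim\frac12\Gamma(3-\alpha)x^{-2}\EE(V\wedge x)^2$. It remains to use the monotone density theorem if $\alpha<2$, and the equivalence of the two truncated means of $V^2$ if $\alpha=2$. See Theorems 1.7.1, 1.7.2 and Corollary 8.1.7 in \citet{bgt}.
\end{proof}

\section{Gaussian and stable limits}\label{sec:stable}

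In this section $D\in\cD_\alpha$ for some $\alpha\in(0,2]$, and $(a_t)$ is chosen so that
\begin{equation}\label{eq:at}
\nu t\,\EE\chi(D/a_t)\to c_\alpha .
\end{equation}
Thus $(a_t)$ is regularly varying with index $1/\alpha$, and $\nu t\PP(D>a_t)\to1$ if $\alpha<2$. For each $x>0$, the quantities $t\PP(D>xa_t)$ and $ta_t^{-2}\EE[D^2;D\le xa_t]$ stay bounded as $t\toi$. By Karamata's theorem,
\begin{equation}\label{eq:kar}
\begin{aligned}
\lim_{x\toi}\limsup_{t\toi}\ &t\,\PP(D>xa_t)=0,\\
\lim_{x\toi}\limsup_{t\toi}\ &ta_t^{-1}\EE[D;D>xa_t]=0\quad\text{if }\alpha>1,\\
\lim_{x\to0}\limsup_{t\toi}\ &ta_t^{-1}\EE[D;D\le xa_t]=0\quad\text{if }\alpha<1,
\end{aligned}
\end{equation}
and the upper limits are finite for every $x>0$. Let $I_t$ equal $0$, $\1_{D\le a_t}$ or $1$, according as $\alpha<1$, $\alpha=1$ or $\alpha>1$. It is classical \citep[Chapter XVII]{feller} that
\begin{equation}\label{eq:classical}
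\frac1{a_t}\Big(\sum_{\Gamma_i\le ts}D_i-\nu ts\,\EE[DI_t]\Big)\cid G_\alpha(s)
\end{equation}
in the sense of finite dimensional distributions. Here $G_2$ is a standard Brownian motion, and for $\alpha<2$, $G_\alpha$ is a stable L\'evy process with $\Pi(x,\infty)=x^{-\alpha}$. In every case $\Phi_{G_\alpha(1)}(\theta)=c_\alpha\theta^\alpha$. Define
\[
Z_t(s)=\frac1{a_t}\Big(S(ts)-\nu\int_0^{ts}\EE[D(u)I_t]\,du\Big),\qquad s\ge0 .
\]
So there is no centering if $\alpha<1$, and we center by $\EE S(ts)$ if $\alpha>1$.

\begin{thm}\label{thm:gen}
Suppose that $D\in\cD_\alpha$, $0<\alpha\le2$. The following are equivalent:
\begin{itemize}
\item[(a)] $S$ is attracted to $G_\alpha(1)$ with the norming \eqref{eq:at};
\item[(b)] $t\,\EE[1\wedge(\bar D(t)/a_t)^2]\to0$ as $t\toi$;
\item[(c)] $Z_t\cid G_\alpha$ in $\mathbb D[0,\infty)$ with Skorohod's $M_1$ topology.
\end{itemize}
\end{thm}

The tightness proof uses positive association. This idea goes back to \citet{nw} for Gaussian limits and to \citet{lr} for stable limits.

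\begin{proof}
Clearly (c) implies (a). Under (a), both ends of
\[
\Phi_t(1/a_t)\le\nu t\,\EE\chi(D(t)/a_t)\le\nu t\,\EE\chi(D/a_t)
\]
tend to $c_\alpha$. Then (b) follows from \eqref{eq:diff}, applied to $V=D/a_t$ and $V'=D(t)/a_t$, and from \eqref{eq:kar}.

Assume (b) and fix $T>0$. By \eqref{eq:scale} and the regular variation of $(a_t)$, we have $t\EE\chi(\bar D(tu)/a_t)\to0$ for each $u>0$. This quantity is at most $t\EE\chi(D/a_t)$, so bounded convergence gives $\int_0^{tT}\EE\chi(\bar D(u)/a_t)du\to0$. Consequently, for every $K$,
\begin{equation}\label{eq:var}
\frac1{a_t^2}\int_0^{tT}\EE[\bar D(u)^2;D\le Ka_t]\,du\to0 .
\end{equation}
Fix $K\ge1$ and call a cluster small if $D_i\le Ka_t$. Let $S^K$ and $\vep^K$ be the parts of $S$ and $\vep$ due to small clusters. They coincide with $S$ and $\vep$ on $[0,tT]$ outside an event of probability at most $\nu tT\PP(D>Ka_t)$. By \eqref{eq:kar} this is negligible as $t\toi$ and then $K\toi$.

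We first treat the finite dimensional distributions. By \eqref{eq:var}, $\Var(\vep^K_{ts}/a_t)\to0$ for $s\le T$. In view of \eqref{eq:S} and \eqref{eq:classical}, it remains to show that
\[
\frac1{a_t}\int_0^{tT}\EE\big[\bar D(u)\,|\1_{D\le Ka_t}-I_t|\big]du\to0 .
\]
For $0<\delta<1$ and $K'>K$, the event $\{\delta a_t<D\le K'a_t\}$ contributes $o(1)$. This follows from the Cauchy--Schwarz inequality, \eqref{eq:var}, and the boundedness of $t\PP(D>\delta a_t)$. If $\alpha=1$, nothing is left. If $\alpha<1$ we are left with $\{D\le\delta a_t\}$, and if $\alpha>1$ with $\{D>K'a_t\}$. Both are negligible by \eqref{eq:kar}.

We turn to tightness. For a c\`adl\`ag function $x$ on $[0,T]$ and $s_1\le s_2\le s_3$, let $M(x;s_1,s_2,s_3)$ be the distance from $x(s_2)$ to the interval with endpoints $x(s_1)$ and $x(s_3)$. Let $\omega_\delta(x)$ be its supremum over $s_3-s_1\le\delta$. By Theorem 3.2.1 of \citet{skor}, it suffices to prove that
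\begin{equation}\label{eq:tight}
\lim_{\delta\to0}\limsup_{t\toi}\PP(\omega_\delta(Z_t)\ge z)=0,\qquad z>0 .
\end{equation}
Put $Z^K_t(s)=(S^K(ts)-\EE S^K(ts))/a_t$. Outside the exceptional event above, $Z_t-Z_t^K$ is a deterministic function. Its Lipschitz constant is at most $\nu ta_t^{-1}\EE[D\,|\1_{D\le Ka_t}-I_t|]$, which is bounded in $t$. So it is enough to prove \eqref{eq:tight} for $Z^K_t$.

An increment of $D(\cdot)$ is at most $D$, and $\int_\RR(D(u+r)-D(u))du=rD$. Therefore
\[
\Var\big(Z^K_t(s_2)-Z^K_t(s_1)\big)\le\nu t(s_2-s_1)a_t^{-2}\EE[D^2;D\le Ka_t]\le C(s_2-s_1),
\]
with $C$ independent of $t$. The increments of $Z_t^K$ are increasing functionals of the Poisson process $\sum_i\delta_{\Gamma_i,C_i}$. By the Harris--FKG inequality \citep[Theorem 20.4]{lp}, an increasing and a decreasing event of a Poisson process are negatively correlated. Now $M\ge z$ requires one of two adjacent increments to be at least $z$ and the other to be at most $-z$. Hence Chebyshev's inequality gives
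\[
\PP\big(M(Z_t^K;s_1,s_2,s_3)\ge z\big)\le C^2z^{-4}(s_3-s_1)^2,\qquad z>0 .
\]
By Theorem 1 of \citet{at}, such a bound for a c\`adl\`ag process implies $\PP(\omega_\delta\ge z)\le C'z^{-4}\delta$, with $C'$ depending only on $C$ and $T$. This proves \eqref{eq:tight}.
\end{proof}

\begin{corollary}\label{cor:gen}
Suppose that $D\in\cD_\alpha$ with $1<\alpha\le2$.
\begin{itemize}
\item[(i)] If $\EE D^2<\infty$, then (a)--(c) hold, with $a_t=\sqrt{t\nu\EE D^2}$.
\item[(ii)] $(S(t)-t\nu\mu_D)/a_t\cid G_\alpha(1)$ if and only if $\EE\vep_t=o(a_t)$.
\item[(iii)] If (b) holds, then $((S^*(ts)-ts\nu\mu_D)/a_t)_{s\ge0}\cid G_\alpha$ in the $M_1$ topology.
\end{itemize}
\end{corollary}

Part (i) is close to classical results on shot noise \citep{lane,km}. It applies in particular to the mixed binomial and renewal clusters of \citet{bwz}, whatever the waiting times.

\begin{proof}
In (i), condition (b) holds because $\EE\bar D(t)^2\to0$. For (ii), note that $\EE S(t)=t\nu\mu_D-\EE\vep_t$ and $\EE\vep_t\ge\nu t\EE\bar D(t)$. Thus $\EE\vep_t=o(a_t)$ implies (b), and then (c) gives the claim. Conversely, the stated convergence implies (a), hence (c), and the two centerings must agree up to $o(a_t)$.

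For (iii), consider the clusters with $\Gamma_i<0$. Splitting $[0,\infty)$ into intervals of length $r$ and telescoping, we obtain
\[
\int_0^\infty(D(u+r)-D(u))^p\,du\le\int_0^r\bar D(u)^p\,du,\qquad p=1,2 .
\]
By the case $p=1$, those clusters which are not small contribute at most $\nu tT\EE[D;D>Ka_t]$ to $\EE S^*(tT)$. By \eqref{eq:kar} and monotonicity, they are negligible uniformly in $s\le T$. By the case $p=2$ and \eqref{eq:var}, the contribution of the small ones to $S^*(ts)$ has variance $o(a_t^2)$. So the finite dimensional limits are unchanged. The tightness proof for the small clusters applies as it stands when $\Gamma_i$ ranges over $\RR$.
\end{proof}

\section{Other infinitely divisible limits}\label{sec:other}

When (b) fails, or $D$ lies in no domain of attraction, $S$ may still have a limit. Let $\cC$ be the class of laws in $\cI$, with arbitrary Gaussian part, such that
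\[
\Pi(dx)=q(x)x^{-2}dx\quad\text{for some nonincreasing }q\ge0\text{ on }(0,\infty).
\]
Equivalently, $F(y)=\Pi(1/y,\infty)$ is convex on $(0,\infty)$. In the terminology of \citet{mu}, these are the $1$--selfdecomposable laws without negative jumps. The class contains the laws of $G_\alpha(1)$ for $1\le\alpha\le2$.

\begin{prop}\label{prop:nec}
If $\EE D<\infty$ and $S$ is attracted to $Z$, then the law of $Z$ belongs to $\cC$.
\end{prop}

\begin{proof}
By \eqref{eq:attr} and the strict monotonicity of $\Phi_Z$, we may replace $a_t$ by the solution of $\Phi_t(1/a_t)=\Phi_Z(1)$, for $t$ larger than some $t_0$. Then $a_t$ is continuous. Since $\Phi_Z(1)\le\nu t\EE\chi(D/a_t)=o(t/a_t)$, we have $a_t=o(t)$. By \eqref{eq:scale} and convexity in $t$,
\[
\Phi_{4t}(1/(2a_t))\ge\tfrac14\Phi_{4t}(1/a_t)\ge\Phi_t(1/a_t),
\]
so $a_{4t}\ge2a_t$.

Let $t_n$ maximize $a_t-t/n$ over $t\ge t_0$. Then $t_n\toi$, and with $p_n=t_n/(na_{t_n})$,
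\begin{equation}\label{eq:support}
a_{st_n}\le a_{t_n}(1+p_n(s-1)),\qquad s\ge t_0/t_n .
\end{equation}
Taking $s=4$ and $s=1/2$ shows that $1/3\le p_n<2$ for large $n$. Passing to a subsequence, assume that $p_n\to p\in[1/3,2]$. Let $y>0$, $0<\delta<1/2$ and $t_n^\pm=(1\pm\delta)t_n$. Convexity of \eqref{eq:Phit} in $t$, followed by \eqref{eq:support}, gives
\[
2\,\Pi_{t_n}\Big(\frac{a_{t_n}}y,\infty\Big)\le\sum_\pm\Pi_{t_n^\pm}\Big(\frac{a_{t_n}}y,\infty\Big)\le\sum_\pm\Pi_{t_n^\pm}\Big(\frac{a_{t_n^\pm}}{y(1\pm p_n\delta)},\infty\Big).
\]
Letting $n\toi$ and using Lemma~\ref{lem:cont}(i), we obtain
\[
2F(y)\le F(y+r)+F(y-r),\qquad 0<r<y/6,
\]
provided that $F$ is continuous at the three points. Since $F$ is left continuous, the proviso can be dropped. A monotone, locally midpoint convex function is convex.
\end{proof}

\section{Total claim amount for marked Hawkes processes}\label{sec:hawkes}

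From now on the clusters are those of Subsection~\ref{ss:hawkes}. Define
\[
\gamma(\theta)=\frac{\EE[1-e^{-\theta X}]}{1-\kappa},\qquad Y_\theta(u)=\theta X+\gamma(\theta)H_A(u),\qquad 0\le u\le\infty .
\]
The function $\gamma$ is increasing and concave, with $\gamma(0)=0$. If $\EE X<\infty$, we also put
\[
Y(u)=X+\mu_DH_A(u),\qquad Y=X+\mu_D\kappa_A .
\]
In that case $\gamma(\theta)\sim\mu_D\theta$ as $\theta\to0$. By \eqref{eq:scale}, $\EE\chi(Y_\theta(u))\sim\EE\chi(\theta Y(u))$ uniformly in $u$.

\subsection{Reduction to a single claim}

The next lemma compares a whole cluster with its first claim. It involves no condition on tails or delays.

\begin{lemma}\label{lem:key}
For every $\delta\in(0,1)$ there exist $L<\infty$ and $\theta_0>0$ such that, for $0<\theta\le\theta_0$ and $0\le u\le\infty$,
\[
\EE\chi(\theta D(u))\le\frac{\EE\chi(Y_\theta(u))}{1-\kappa}\le\frac{\EE\chi(\theta D(u+L))}{(1-\delta)^3}.
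\]
\end{lemma}

\begin{proof}
By monotone convergence we may take $u<\infty$. Put
\[
w(u)=\EE[1-e^{-\theta D(u)}],\qquad v(u)=\EE\chi(\theta D(u))=w(u)-\theta\,\partial_\theta w(u).
\]
Both functions are nondecreasing and vanish for $u<0$. Write $h_A*w(u)=\int_0^\infty w(u-s)h(s,A)ds$ and $R(u)=\theta X+h_A*w(u)$. Conditioning on $A$ and using the Laplace functional of the first generation, we get
\begin{equation}\label{eq:w}
w(u)=\EE[1-e^{-R(u)}],\qquad u\ge0 .
\end{equation}
We have $\theta\partial_\theta R=R-h_A*v$, and $0\le e^{-R}\theta\partial_\theta R\le1+\kappa_A$. So \eqref{eq:w} may be differentiated under the expectation, which yields
\begin{equation}\label{eq:v}
v(u)=\EE\chi(R(u))+\EE[e^{-R(u)}\,h_A*v(u)] .
\end{equation}

From \eqref{eq:w}, $w(u)\le(1-\kappa)\gamma(\theta)+\kappa w(u)$. Hence $w\le\gamma(\theta)$ and $R(u)\le Y_\theta(u)$. Now \eqref{eq:v} gives $v(u)\le\EE\chi(Y_\theta(u))+\kappa v(u)$, which is the first inequality.

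For the second, let $k=\EE[e^{-Y_\theta(\infty)}H_A(l)]$. This tends to $\kappa$ as $l\toi$ and $\theta\to0$. Choose $l$, $\theta_0$ and an integer $m$ such that
\[
1+k+\dots+k^{m-1}\ge\frac{1-\delta}{1-\kappa},\qquad\theta\le\theta_0 .
\]
By monotonicity, $h_A*w(u)\ge H_A(l)w(u-l)$, and likewise for $v$. Moreover $1-e^{-x-y}\ge1-e^{-x}+ye^{-x-y}$ for $x,y\ge0$. So \eqref{eq:w} and \eqref{eq:v} give, for $u\ge0$,
\[
w(u)\ge(1-\kappa)\gamma(\theta)+kw(u-l),\qquad v(u)\ge\EE\chi(R(u))+kv(u-l).
\]
Iterating $m$ times, and using that $R$ is nondecreasing, we find
\[
w(ml)\ge(1-\delta)\gamma(\theta),\qquad v(u+2ml)\ge\frac{1-\delta}{1-\kappa}\,\EE\chi(R(u+ml)).
\]
Finally, $R(u+ml)\ge\theta X+w(ml)H_A(u)\ge(1-\delta)Y_\theta(u)$. The claim follows from \eqref{eq:scale}, with $L=2ml$.
\end{proof}

Define
\[
\widetilde\Phi_t(\theta)=\bar\nu\int_0^t\EE\chi\big(\theta X+\gamma(\theta)H_A(u)\big)du .
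\]

\begin{thm}\label{thm:crit}
Assume only that $\kappa<1$, and let $a_t\toi$. There exist $b_t$ such that $(S(t)-b_t)/a_t$ converges in distribution if and only if
\[
\Phi(\theta)=\lim_{t\toi}\widetilde\Phi_t(\theta/a_t)
\]
exists and is finite for all $\theta>0$, with $\Phi(0+)=0$. The limit $Z$ is then determined up to a shift by $\Phi_Z=\Phi$. The same holds along any sequence $t_n\toi$. If $\EE X<\infty$, one may replace $\widetilde\Phi_t(\theta)$ by $\bar\nu\int_0^t\EE\chi(\theta Y(u))du$.
\end{thm}

Thus, when $\EE X<\infty$, the limits of $S$ are up to centering those of the Poisson shot noise with rate $\bar\nu$ and explicit response $X+\mu_DH_A(\cdot)$.

\begin{proof}
Integrating Lemma~\ref{lem:key} over $u\in[0,t]$ gives, for $\theta\le\theta_0$,
\[
\Phi_t(\theta)\le\widetilde\Phi_t(\theta)\le(1-\delta)^{-3}\big(\Phi_t(\theta)+\nu L\,\EE\chi(\theta D)\big).
\]
Since $\EE\chi(\theta D)\to0$ as $\theta\to0$, it follows that
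\begin{equation}\label{eq:unif}
\lim_{\theta\to0}\ \sup_{t>0}\frac{|\widetilde\Phi_t(\theta)-\Phi_t(\theta)|}{1+\Phi_t(\theta)}=0 .
\end{equation}
It remains to apply Lemma~\ref{lem:cont} to $S(t)/a_t$.
\end{proof}

\subsection{Gaussian and stable limits}

Put $\rho(\theta)=\EE\chi(\theta X)$ and $\eta(\theta)=\EE\chi(\gamma(\theta)\kappa_A)$. The triangle inequality gives
\begin{equation}\label{eq:sand}
\rho(\theta)\le\EE\chi(Y_\theta(u))\le\big(\sqrt{\rho(\theta)}+\sqrt{\eta(\theta)}\big)^2 .
\end{equation}
Since $\EE\kappa_A<\infty$, dominated convergence shows that
\begin{equation}\label{eq:eta}
\eta(\theta)=o(\gamma(\theta)),\qquad\theta\to0 .
\end{equation}

\begin{corollary}\label{cor:tail}
As $\theta\to0$,
\begin{equation}\label{eq:tail}
(1-\kappa)\,\EE\chi(\theta D)\sim\EE\chi(\theta X+\gamma(\theta)\kappa_A).
\end{equation}
So $D\in\cD_\alpha$ if and only if the right hand side is regularly varying with index $\alpha$. In particular:
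\begin{itemize}
\item[(i)] if $\EE X<\infty$, then $D\in\cD_\alpha$ if and only if $Y\in\cD_\alpha$, and for $\alpha<2$ we then have $\PP(D>x)\sim\PP(Y>x)/(1-\kappa)$;
\item[(ii)] if $\alpha<1$, then $D\in\cD_\alpha$ if and only if $X\in\cD_\alpha$, and then $\PP(D>x)\sim\PP(X>x)/(1-\kappa)$.
\end{itemize}
\end{corollary}

For noninteger $\alpha$ the direct implications are known under various conditions, see \citet{af}, \citet{bwz} and \citet{bcw}.

\begin{proof}
Relation \eqref{eq:tail} is Lemma~\ref{lem:key} with $u=\infty$, and (i) follows from Lemma~\ref{lem:taub}. If $V\in\cD_\alpha$ with $\alpha<1$, then $\EE[1-e^{-\theta V}]=O(\EE\chi(\theta V))$ by \eqref{eq:int} and Karamata's theorem. Since $X\le D$, either hypothesis in (ii) therefore gives
\begin{equation}\label{eq:gam}
\gamma(\theta)=O(\EE\chi(\theta D)).
\end{equation}
By \eqref{eq:sand}, \eqref{eq:eta} and \eqref{eq:tail}, we get $\rho(\theta)\sim(1-\kappa)\EE\chi(\theta D)$, and Lemma~\ref{lem:taub} applies.
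\end{proof}

We can now replace \eqref{eq:old} by exact conditions.

\begin{thm}\label{thm:stable}
Suppose that $D\in\cD_\alpha$, $0<\alpha\le2$, and let $(a_t)$ satisfy \eqref{eq:at}. Then each of the statements (a)--(c) of Theorem~\ref{thm:gen} is equivalent to
\begin{equation}\label{eq:delay}
t\,\EE\big[1\wedge\big(\gamma(1/a_t)\bar H_A(t)\big)^2\big]\to0,\qquad t\toi .
\end{equation}
If $\EE X<\infty$, the factor $\gamma(1/a_t)$ may be replaced by $1/a_t$. Condition \eqref{eq:delay} holds automatically if $\alpha<1$, if $\EE X^2+\EE\kappa_A^2<\infty$, or if $h$ has product form. For $\alpha>1$,
\begin{equation}\label{eq:lin}
\frac{S(t)-t\nu\mu_D}{a_t}\cid G_\alpha(1)\quad\text{if and only if}\quad t\,\EE\bar H_A(t)=o(a_t).
\end{equation}
\end{thm}

In the finite variance case, \eqref{eq:lin} shows that the first condition in \eqref{eq:old} is necessary for linear centering. For unmarked processes this is due to \citet{hx24}.

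\begin{proof}
By \eqref{eq:at} and \eqref{eq:tail},
\begin{equation}\label{eq:full}
\bar\nu t\,\EE\chi(Y_{\theta/a_t}(\infty))\to c_\alpha\theta^\alpha,\qquad\theta>0 .
\end{equation}
By Theorem~\ref{thm:crit}, (a) says that $\widetilde\Phi_t(\theta/a_t)$ has the same limit.

Assume (a), and put $V=Y_{1/a_t}(\infty)$ and $V'=Y_{1/a_t}(t)$. Since $\widetilde\Phi_t(1/a_t)\le\bar\nu t\EE\chi(V')$, we have $t\EE[\chi(V)-\chi(V')]\to0$. For $K\ge1$, concavity of $\gamma$ gives $V/K\le Y_{1/(Ka_t)}(\infty)$. Hence \eqref{eq:full} and Markov's inequality yield $\limsup_tt\PP(V>K)=O(K^{-\alpha})$. Now \eqref{eq:diff} gives \eqref{eq:delay}.

Conversely, assume \eqref{eq:delay} and fix $\theta,u>0$. By concavity of $\gamma$ and regular variation of $(a_t)$, we have $\gamma(\theta/a_t)=O(\gamma(1/a_{tu}))$. So $t\EE\chi(\gamma(\theta/a_t)\bar H_A(tu))\to0$. The triangle inequality and \eqref{eq:full} then give $\bar\nu t\EE\chi(Y_{\theta/a_t}(tu))\to c_\alpha\theta^\alpha$. Integrating over $u\in(0,1)$, by bounded convergence, we obtain (a).

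If $\alpha<1$, then $t\eta(1/a_t)\to0$ by \eqref{eq:eta} and \eqref{eq:gam}, which implies \eqref{eq:delay}. If $\EE X^2+\EE\kappa_A^2<\infty$, then $t=O(a_t^2)$ and $\EE\bar H_A(t)^2\to0$, and \eqref{eq:delay} follows again. If $h$ has product form, then for any $K\ge1$ and all large $t$ we have $\bar H_A(t)\le\kappa_A/K$. Hence $\gamma(1/a_t)\bar H_A(t)\le Y_{1/(Ka_t)}(\infty)$, and \eqref{eq:delay} follows from \eqref{eq:full} on letting $K\toi$.

For \eqref{eq:lin} we may assume $\kappa>0$. Let $W_1,W_2,\dots$ be i.i.d.\ with density $\EE h(\cdot,A)/\kappa$. Summing over the generations of a cluster, we obtain
\[
\EE\vep_t=\nu\,\EE X\sum_{n\ge1}\kappa^n\,\EE[(W_1+\dots+W_n)\wedge t] .
\]
The $n$th expectation lies between $\EE[W_1\wedge t]$ and $n\EE[W_1\wedge t]$. So $\EE\vep_t$ is comparable to $\kappa\EE[W_1\wedge t]=\int_0^t\EE\bar H_A(u)du$. By monotonicity and Karamata's theorem, this integral is $o(a_t)$ if and only if $t\EE\bar H_A(t)=o(a_t)$. It remains to apply Corollary~\ref{cor:gen}(ii).
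\end{proof}

Condition \eqref{eq:delay} can fail when the most fertile claims are also the slowest.

\begin{example}
Let $\PP(A>x)=x^{-\alpha}$ for $x\ge1$, where $1<\alpha<2$. Take $f\equiv1$, $\beta>0$ and
\[
h(u,a)=\frac a{1+\EE A}\,\1_{a^\beta<u\le a^\beta+1},\qquad\nu=1-\kappa .
\]
Then $Y=1+A$, so $D\in\cD_\alpha$, and the law of $D$ does not depend on $\beta$. When $t=o(a_t^2)$, we may replace $Y(u)$ by $A\1_{A^\beta\le u}$ in Theorem~\ref{thm:crit}. The limit is therefore governed by
\[
\int_1^\infty\chi(\theta x/a_t)\,(t-x^\beta)_+\,\alpha x^{-\alpha-1}dx .
\]
For $\beta<\alpha$ the limit is $\alpha$--stable, with $a_t=t^{1/\alpha}$. For $\beta=\alpha$ the norming is the same, but the limit has L\'evy density $\alpha x^{-\alpha-1}(1-x^\alpha)_+$. It is not stable, and all its moments are finite. For $\beta>\alpha$ the limit is Gaussian, with $a_t^2=t^{1+(2-\alpha)/\beta}$.
\end{example}

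\subsection{The class of all limit laws}

\begin{thm}\label{thm:class}
Consider marked Hawkes processes with $\kappa<1$.
\begin{itemize}
\item[(i)] If $\EE X<\infty$ and $S$ is attracted to $Z$, then the law of $Z$ is in $\cC$. Every nondegenerate law in $\cC$ arises in this way, even with $f\equiv1$.
\item[(ii)] If $\EE X=\infty$ and $S$ is attracted to $Z$, then $Z$ is stable with index $\alpha\le1$.
\item[(iii)] For $\alpha<1$, $S$ is attracted to an $\alpha$--stable law if and only if $X\in\cD_\alpha$.
\item[(iv)] If $h$ has product form, then $S$ is attracted to some law if and only if $D\in\cD_\alpha$ for some $\alpha\in(0,2]$, and the limit is then $\alpha$--stable.
\end{itemize}
\end{thm}

For instance, if $\EE X<\infty$ and $h$ has product form, then $S$ has a nondegenerate limit exactly when $X+\mu_D\kappa_A$ belongs to one of the classes $\cD_\alpha$.

\begin{proof}
(i) The first statement is Proposition~\ref{prop:nec}. For the second, let $Z$ have a law in $\cC$ with parameters $\sigma^2$ and $q$. Since $\Pi$ is a L\'evy measure, $q$ is integrable at $0$. By Fubini's theorem,
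\begin{equation}\label{eq:target}
\Phi_Z(\theta)=\theta^2\int_0^1\Big(\sigma^2s+\int_0^\infty e^{-\theta y}q(y/s)\,dy\Big)ds .
\end{equation}
Choose $x_0\ge e$ with $x_0\log^2x_0\ge1+\sigma^2$. For $u>0$ and $x\ge x_0$ put
\[
p(u,x)=\frac{q(u^{-1}x\log^3x)\wedge\log x}{x\log^3x}+\frac{\sigma^2\,\1_{x\log^4x<u}}{x\log^2x},
\]
and let $p(u,x)=p(u,x_0)$ for $x<x_0$. Then $p\le1$, and $p$ is nondecreasing in $u$ and nonincreasing in $x$. Let $A$ be uniform on $(0,1)$, and define
\[
V(u)=\int_0^\infty\1_{A<p(u,x)}\,dx\quad(u>0),\qquad V(u)=0\quad(u\le0).
\]
Then $V(u)$ is nondecreasing, and $\PP(V(u)>x)=p(u,x)$ for almost all $x$. Also $m=\EE V(\infty)<\infty$, since $p(u,x)\le(1+\sigma^2)/(x\log^2x)$ for $x\ge x_0$.

Take $f\equiv1$, $h(u,A)=(V(u)-V(u-1))/(1+m)$ and $\nu=1/(1+m)$. Then $\kappa=m/(1+m)$, $\bar\nu=1$, $\mu_D=1+m$, and
\[
V(u-1)\le Y(u)-1\le V(u).
\]
Let $a_t=t/\log^3t$. Since $t\chi(\theta/a_t)\to0$ and $\EE\chi(\theta V(\infty)/a_t)\to0$, we may replace $Y(u)$ by $V(u)$ in Theorem~\ref{thm:crit}. So we need the limit of
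\[
\int_0^t\EE\chi(\theta V(u)/a_t)du=\theta^2\int_0^1\int_0^\infty e^{-\theta x/a_t}\,\frac{tx\,p(ts,x)}{a_t^2}\,dx\,ds .
\]
The range $x\le t/\log^7t$ contributes at most $\theta^2m/\log t$. The range $x>t$ contributes $O((t/a_t)e^{-\theta t/a_t})=o(1)$. On the remaining range, $\log x\sim\log t$ uniformly.

For the first term of $p$, substitute $x=a_ty$. The integrand converges almost everywhere to $e^{-\theta y}q(y/s)$, and for large $t$ it is dominated by $2e^{-\theta y}q(y/2)$. The second term of $p$ restricts $x$ to $x\le(1+o(1))ts/\log^4t$. There $e^{-\theta x/a_t}\to1$, and the integrand is $(1+o(1))\sigma^2\log t/a_t$. So its integral in $x$ tends boundedly to $\sigma^2s$. Altogether the limit is \eqref{eq:target}, as required.

(ii) By \eqref{eq:int},
\[
g(x):=\int_x^\infty\rho(\theta)\theta^{-2}d\theta=(1-\kappa)\frac{\gamma(x)}x\ \longrightarrow\ \EE X=\infty,\qquad x\to0 .
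\]
We claim that
\begin{equation}\label{eq:avg}
\int_x^1\eta(\theta)\theta^{-2}d\theta=o(g(x)),\qquad x\to0 .
\end{equation}
For $x\le\theta\le\theta_1$, concavity gives $\gamma(\theta)\le(\theta\gamma(x)/x)\wedge\gamma(\theta_1)$. A direct computation shows that $\int_0^\infty\chi(c\theta\wedge b)\theta^{-2}d\theta=c(1-e^{-b})$. Therefore
\[
\int_x^{\theta_1}\eta(\theta)\theta^{-2}d\theta\le\frac{g(x)}{1-\kappa}\,\EE\big[\kappa_A(1-e^{-\gamma(\theta_1)\kappa_A})\big].
\]
The expectation tends to $0$ with $\theta_1$, and the integral over $(\theta_1,1)$ is finite. This proves \eqref{eq:avg}.

Call a sequence $\theta_n\to0$ good if $\eta(\theta_n)/\rho(\theta_n)\to0$. Good sequences exist by \eqref{eq:avg}. Take one, fix $\lambda>0$, and put $t_n=\Phi_Z(\lambda)/(\bar\nu\rho(\theta_n))$. For $c>0$, both $\rho(c\theta)/\rho(\theta)$ and, when $\kappa>0$, $\eta(c\theta)/\eta(\theta)$ are at most $1\vee c^2$. So \eqref{eq:sand} and \eqref{eq:unif} give
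\[
\Phi_{t_n}(c\theta_n)=\Phi_Z(\lambda)\frac{\rho(c\theta_n)}{\rho(\theta_n)}+o(1).
\]
Compare the case $c=1$ with \eqref{eq:attr}. Since $\Phi_Z$ is strictly increasing, we get $a_{t_n}\theta_n\to\lambda$. For general $c$ it follows that
\[
\frac{\rho(c\theta_n)}{\rho(\theta_n)}\to\frac{\Phi_Z(c\lambda)}{\Phi_Z(\lambda)} .
\]
The left hand side does not depend on $\lambda$. Hence $\Phi_Z(\theta)=\Phi_Z(1)\theta^\alpha$ for some $\alpha$, and $0<\alpha\le2$ by \eqref{eq:scale}. Thus $Z$ is $\alpha$--stable, and $\rho(c\theta_n)/\rho(\theta_n)\to c^\alpha$ along every good sequence.

Suppose that $\alpha>1$, and pick $\beta\in(2^{-\alpha},1/2)$. There is a constant $C$ such that
\[
\rho(\theta/2)\le\beta\rho(\theta)+C\eta(\theta)\quad\text{for all small }\theta .
\]
Otherwise some sequence $\theta_n\to0$ would satisfy $\rho(\theta_n)\ge\rho(\theta_n/2)>\beta\rho(\theta_n)+n\eta(\theta_n)$. Such a sequence is good and contradicts the limit just found. Integrating the inequality against $\theta^{-2}d\theta$ and using \eqref{eq:avg}, we obtain $\frac12g(x)-O(1)\le\beta g(x)+o(g(x))$. This is impossible, since $g(x)\toi$. Hence $\alpha\le1$.

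(iii) Sufficiency follows from Corollary~\ref{cor:tail} and Theorem~\ref{thm:stable}. Conversely, let \eqref{eq:attr} hold with $\Phi_Z(\theta)=\Phi_Z(1)\theta^\alpha$ and $\alpha<1$. Since $\Phi_{2t}\ge2\Phi_t$, we have $\liminf a_{2t}/a_t\ge2^{1/\alpha}>2$. Choose $t_0$, $\beta<1$ and $C$ such that, for $t\ge t_0$,
\[
2a_t/a_{2t}\le\beta,\qquad t\rho(1/a_t)\le C .
\]
The second bound is available by \eqref{eq:sand} and \eqref{eq:unif}. With $g$ as above,
\[
g(1/a_{2t})-g(1/a_t)\le\rho(1/a_t)\,a_{2t}\le Ca_{2t}/t .
\]
So $m_t=tg(1/a_t)/a_t=(1-\kappa)t\gamma(1/a_t)$ satisfies $m_{2t}\le\beta m_t+2C$. As $m_t\le t$, it follows that $m_t$ is bounded. By \eqref{eq:eta}, $t\eta(\theta/a_t)\to0$ for each $\theta$. Then \eqref{eq:sand} and \eqref{eq:unif} give $\bar\nu t\rho(\theta/a_t)\to\Phi_Z(\theta)$.

Recall that a monotone function $r$ is regularly varying at $0$ if $nr(\theta/a_n)$ has a finite, positive, continuous limit for $\theta>0$, where $a_n\toi$ \citep[Section VIII.8, Lemma 3]{feller}. So $\rho$ is regularly varying with index $\alpha$, and $X\in\cD_\alpha$ by Lemma~\ref{lem:taub}.

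(iv) Sufficiency is part of Theorem~\ref{thm:stable}. Conversely, for $h$ of product form we have $Y_\theta(u)\ge Y_\theta(\infty)\int_0^u\phi(s)ds$. By \eqref{eq:scale}, $\widetilde\Phi_t(\theta)\sim\bar\nu t\EE\chi(Y_\theta(\infty))$ as $t\toi$, uniformly in $\theta$. If $S$ is attracted to $Z$, then Theorem~\ref{thm:crit} and \eqref{eq:tail} give $\nu t\EE\chi(\theta D/a_t)\to\Phi_Z(\theta)$. As in (iii), $\EE\chi(\theta D)$ is regularly varying and $\Phi_Z$ is a power function. Its index lies in $(0,2]$, and Lemma~\ref{lem:taub} completes the proof.
\end{proof}

\subsection{Stationary version}

Let $\psi(x)=e^{-x}-1+x$. When $\EE X<\infty$, set $Y(u)=0$ for $u<0$ and define
\[
\Psi^*_t(\theta)=\bar\nu\int_\RR\EE\psi\big(\theta(Y(u+t)-Y(u))\big)du .
\]

\begin{prop}\label{prop:stat}
(i) Let $\EE X<\infty$ and $a_t\toi$. Then $(S^*(t)-t\nu\mu_D)/a_t$ converges in distribution if and only if $\Psi^*_t(\theta/a_t)$ converges, for all $\theta>0$, to a finite limit $\Psi(\theta)$ with $\Psi(0+)=0$. The limit $Z$ then satisfies $\Psi_Z=\Psi$.

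(ii) Let $D\in\cD_\alpha$ and let $(a_t)$ satisfy \eqref{eq:at}. If $\alpha<1$, then $S^*(t\,\cdot)/a_t\cid G_\alpha$. If $\alpha>1$ and \eqref{eq:delay} holds, then $((S^*(ts)-ts\nu\mu_D)/a_t)_{s\ge0}\cid G_\alpha$. Both limits hold in the $M_1$ topology.
\end{prop}

\begin{proof}
(i) For $u\in\RR$, now let
\[
w(u)=\EE[1-e^{-\theta(D(u+t)-D(u))}],\qquad R(u)=\theta X\1_{[-t,0)}(u)+h_A*w(u).
\]
As in \eqref{eq:w}, $w=\EE[1-e^{-R}]=\EE R-\EE\psi(R)$. Integrating over $\RR$ gives $(1-\kappa)\int w=\theta t\EE X-\int\EE\psi(R)$. Since $\log\EE e^{-\theta S^*(t)}=-\nu\int w$, we obtain
\[
\log\EE e^{-\theta(S^*(t)-t\nu\mu_D)}=\bar\nu\int_\RR\EE\psi(R(u))du .
\]
We compare $R$ with $R_0(u)=\theta(Y(u+t)-Y(u))$. The function $\psi$ is increasing, convex and $1$--Lipschitz on $[0,\infty)$, and it satisfies \eqref{eq:scale}. Let $U$ be the probability measure with distribution function $\EE D(u)/\mu_D$. Given $\delta\in(0,1)$, choose $L$ with $U([0,L])>1-\delta$, and let $t\ge L$.

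We have $w\le\theta\mu_D\,U*\1_{[-t,0)}$, and $U*\1_{[-t,0)}>1-\delta$ on $[-t+L,0)$. Hence
\[
R\le(1-\delta)^{-1}U*R_0+\theta X\1_{[-t,-t+L)},
\]
and Jensen's inequality gives
\[
\int\EE\psi(R)\le(1-\delta)^{-2}\int\EE\psi(R_0)+\theta L\,\EE X .
\]
In the other direction, on $[-t+L,0)$ we have $w\ge\EE[1-e^{-\theta D(L)}]\ge(1-\delta)\theta\mu_D$ for small $\theta$. So $R(u)\ge(1-\delta)\theta(Y(u+t-L)-Y(u))$, and therefore
\[
\int\EE\psi(R)\ge(1-\delta)^2\int\EE\psi(R_0)-\theta L\,\EE Y .
\]
The claim now follows from Lemma~\ref{lem:cont}(i) and (ii).

(ii) For $\alpha>1$, combine Theorem~\ref{thm:stable} with Corollary~\ref{cor:gen}(iii). Let $\alpha<1$. The difference $S^*(t)-S(t)$ is nondecreasing, and it is the sum of the claims in $(0,t]$ from clusters started before time $0$. Their expected number is $o(t)$, because the expected number of claims of a cluster after age $u$ tends to $0$. The mark of each claim has law $Q$ and is independent of its arrival time. By subadditivity of $1-e^{-x}$ and \eqref{eq:gam},
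\[
\EE\big[1-e^{-(S^*(tT)-S(tT))/a_t}\big]=o(t\gamma(1/a_t))=o(1),\qquad T>0 .
\]
So the result follows from Theorem~\ref{thm:stable}.
\end{proof}

\end{document}
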